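# The error of two-scale exponential integrators for the Klein–Gordon equation: a short proof and a sharp correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Miao and Jiang state that their $s$-stage two-scale integrators ($s=2,3$) for the nonrelativistic Klein–Gordon equation have temporal error $O(h^{s+1})$, uniformly in $\varepsilon$. We give a short, self-contained error analysis of the fully discrete schemes. It proves these orders for all $h\gtrsim\varepsilon^{2s/(s+1)}$ and for all nonresonant steps, and it gives $O(h^{s+1}+\min(h,\varepsilon^2)^s)$ in general. The extra term is attained, so the unrestricted claim is false. One more stage restores uniform orders three and four. We also give a counterexample to the accompanying energy estimate.

## 1. Introduction

Consider, on the torus $\mathbb T^d$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$,
$$
\varepsilon^2u_{tt}-\Delta u+\varepsilon^{-2}u+\lambda f(u)=0,\qquad u(0)=\psi_1,\quad u_t(0)=\varepsilon^{-2}\psi_2, \tag{1}
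$$
where $f:\mathbb C\to\mathbb C$ is smooth in the real sense. Wang, Miao and Jiang [1] introduced two symmetric integrators for (1), called S2O3 ($s=2$ stages) and S3O4 ($s=3$). Their convergence theorem [1, Theorem 3.1] asserts that the errors in $u$ and $\varepsilon^2u_t$ are $O(h^{s+1})$ plus a spectral error, uniformly in $\varepsilon$.

**Previous work.** The two-scale method comes from Crouseilles, Lemou and Méhats [2] and Chartier, Crouseilles, Lemou and Méhats [3]. The latter paper bounds three time derivatives of the two-scale solution and proves uniform orders one and two. Prepared data of arbitrary order appear in [4], symmetric one-stage schemes in [5], and a recent extension to coupled systems in [6].

Hochbruck and Ostermann [7] proved order $s$, and superconvergence, for exponential collocation applied to parabolic problems. Dujardin [8] treated Schrödinger equations and exhibited resonant step sizes there. I know of no other proof of [1, Theorem 3.1], and of no correction to it.

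**What is new.**

1. A short proof of an explicit error bound (Theorem 1). It gives the claimed orders except near resonances between $h$ and $\varepsilon^2$. In particular it covers all $h\ge\varepsilon$, the regime that [1] names as its object.
2. A counterexample at the resonances (Proposition 4). **The theorem therefore cannot be proved at its claimed strength.** The uniform orders of S2O3 and S3O4 are exactly two and three. The printed Sobolev indices also fail (Section 4.2).
3. A counterexample to the energy theorem [1, Theorem 3.3], once its unsatisfiable hypothesis is repaired (Section 5).

The whole convergence proof is Section 3. One induction replaces the derivative-by-derivative calculations of [1, 3]; it uses the micro–macro idea of [9]. One integral equation replaces the stiff order conditions, the stage-error recursion and the auxiliary Galerkin scheme. The extra order then comes from one integration by parts, because the node polynomials of both methods are Bernoulli polynomials. No result of [1] is used.

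## 2. Setting and result

Put $\mu=\varepsilon^2\le1$ and fix an integer $\sigma>d/2$. Let
$$E_j=H^{\sigma+2j}(\mathbb T^d;\mathbb C^2),\qquad \mathcal H=H^1(\mathbb T;E_0)\subset C(\mathbb T;E_0),$$
and write $\|\cdot\|$ for the norm of $\mathcal H$. We use two textbook facts, valid for $m>d/2$.

- The map $u\mapsto f(u)$ is smooth on $H^m$. It and its derivatives are bounded on bounded sets.
- Trigonometric interpolation on $N$ points per direction satisfies $\|v-Iv\|_{H^m}\le CN^{-a}\|v\|_{H^{m+a}}$ for $a\ge0$, also for Hilbert-valued $v$.

### The two-scale equation

Set
$$
B=\sqrt{1-\mu\Delta},\quad D=\frac{B-1}{\mu},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \mathcal N(y)=\bigl(0,-\lambda f(B^{-1}y_1)\bigr).
$$
Then $w=(Bu,\mu u_t)$ solves
$$w'=(\mu^{-1}+D)Jw+\mathcal N(w). \tag{2}$$
With $R(t,\tau)=e^{(\tau+tD)J}$ and $G(t,\tau,y)=R^{-1}\mathcal N(Ry)$, the two-scale equation is
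$$\partial_tX+\mu^{-1}\partial_\tau X=g,\qquad g:=G(t,\tau,X),\qquad \tau\in\mathbb T. \tag{3}$$
Equivalently, $w_\alpha(t)=(RX)(t,\alpha+t/\mu)$ solves (2) for every $\alpha$. If $X(0,0)=w(0)$, then $\alpha=0$ recovers $w$.

Say that a map $K(t,\tau,y)$ has *cost* $a$ if the following holds for all $j,n\ge0$: the map $\partial_t^nK$ sends $E_{j+n+a}$ to $E_j$, smoothly in $(\tau,y)$, and it and all its $(\tau,y)$-derivatives are bounded on bounded sets, uniformly in $\varepsilon$. Costs add under composition, and $\partial_t$ adds one. Since $R$ is an isometry, $B\ge1$ and $0\le D\le-\Delta/2$, the map $G$ has cost $0$.

### Prepared data

Let $\Pi$ be the mean in $\tau$. The Chapman–Enskog correctors $\kappa_j(t,\tau,y)$ of [1, 3] can be described as follows. Put $\kappa_0=y$ and
$$
\Phi=\sum_{j=0}^3\mu^j\kappa_j,\qquad F=\Pi G(t,\cdot,y+\mu\kappa_1+\mu^2\kappa_2),\qquad \mathcal D=\partial_t+F\cdot\partial_y .
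$$
Let $[\,\cdot\,]_n$ denote the $n$th Taylor coefficient in $\mu$, with $B$ and $D$ frozen. For $j=1,2,3$, define $\kappa_j$ by $\Pi\kappa_j=0$ and
$$
\partial_\tau\kappa_j=[G(t,\tau,\Phi)]_{j-1}-\partial_t\kappa_{j-1}-\sum_{n=0}^{j-1}\partial_y\kappa_n\,[F]_{j-1-n}.
$$
The right side has mean zero and involves only earlier correctors. By induction, $\kappa_j$ has cost $j-1$. Taylor's formula gives
$$\mathcal D\Phi+\mu^{-1}\partial_\tau\Phi=G(t,\tau,\Phi)+\mu^3Q. \tag{4}$$
Here $F,\Phi,Q$ have costs $1,2,3$, and applying $\mathcal D$ adds one.

The initial datum is
$$X(0,\tau)=\Phi(0,\tau,y)+\mu^4\varrho(\tau),\qquad X(0,0)=w(0). \tag{5}$$
For $1\le r\le4$ we use the following hypothesis.

**(H$_r$)** Uniformly in $\varepsilon$, the solution $w$ is bounded in $E_r$ on $[0,T]$, the vector $y$ is bounded in $E_{r+2}$, and each $\partial_\tau^\ell\varrho$ is bounded in $E_r$.

Suitable $y,\varrho$ exist whenever $w(0)$ is bounded in $E_{r+4}$. Indeed, put
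$$y^k=w(0)-\sum_{j=1}^k\mu^j\kappa_j(0,0,y^{k-j}),\qquad 0\le k\le3.$$
Induction gives $y^k-y^{k-1}=O(\mu^k)$ in $E_{r+5-k}$. Hence $\Phi(0,0,y^3)=w(0)+O(\mu^4)$ in $E_r$, and we take $y=y^3$ with $\varrho$ independent of $\tau$. I do not claim that this regularity is minimal.

### The schemes

Fix distinct nodes $c_1,\dots,c_s\in[0,1]$ and let $t_n=nh$. On each step, let $\mathcal I$ be polynomial interpolation at the times $t_n+c_jh$. Let $I_x,I_\tau$ be trigonometric interpolation on grids of sizes $N_x,N_\tau$. Define
$$
S(t)\phi=\phi(\cdot-t/\mu),\qquad \mathcal K\phi(t)=\int_0^tS(t-t')\phi(t')\,dt',\qquad G^\sharp(Z)=I_\tau R^{-1}I_x\mathcal N(RZ).
$$
The fully discrete exponential collocation scheme is
$$
Z=S(\cdot)Z^0+\mathcal K\mathcal I\,G^\sharp(Z),\qquad (Bu^n,\mu v^n)=(RZ)(t_n,t_n/\mu). \tag{6}
$$
Evaluating (6) at the nodes and step endpoints gives an exponential Runge–Kutta method. Its weights are determined by integrating polynomials of degree $<s$ exactly against $S$. These conditions are among those imposed or verified in [1, §2.2]. Thus

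- S2O3 is (6) with nodes $\frac12\pm\frac{\sqrt3}{6}$;
- S3O4 is (6) with nodes $0,\frac12,1$.

Two slips in the definitions of [1] are corrected here, since either one prevents convergence as $h\to0$. Its displayed scheme has $\varepsilon h$ where its convergence proof has $h$. It also takes $y=w(0)$, which misses the constraint in (5) by $O(\mu)$; that constraint is imposed in [3, 6].

The spectral error, denoted $\delta_{\mathcal F}$ and left unspecified in [1], is measured by
$$\delta=\|Z^0-X(0)\|+\sup_{t\le T}\|G^\sharp(X)-g\|.$$
For $Z^0=I_\tau I_xX(0)$, Lemma 3 below and the interpolation estimate give $\delta\le C_p(N_x^{-2r}+N_\tau^{-p})$ for every $p$. Finally, set
$$\mathcal E_n=\|B(u^n-u(t_n))\|_{H^\sigma}+\varepsilon^2\|v^n-u_t(t_n)\|_{H^\sigma},\qquad \vartheta=h/\varepsilon^2 .$$

**Theorem 1.** *Let $\varepsilon,h,\delta$ be sufficiently small. In each case below, (6) has a solution, unique among those with stages in a fixed ball, and the bound holds for $t_n\le T$. All constants and smallness thresholds are independent of $\varepsilon,h,n,N_x,N_\tau$.*

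*(a) For any $s\le4$ nodes, under (H$_s$),*
$$\mathcal E_n\le C(h^s+\delta).$$

*(b) For S2O3 and S3O4, under (H$_{s+1}$), and for every $p\ge2$,*
$$
\mathcal E_n\le C_p\bigl(h^{s+1}(1+\mathcal R_p)+\delta\bigr),\qquad 
\mathcal R_p=\sum_{k,m\ge1}\frac{k^{-p}m^{-s}}{h+|k\vartheta-2\pi m|}.
$$

**Corollary 2.** *In case (b),*
$$\mathcal E_n\le C\bigl(h^{s+1}+\min(h,\varepsilon^2)^s+\delta\bigr).$$
*Moreover, $\mathcal E_n\le C(h^{s+1}+\delta)$ under any one of the following conditions, where $c>0$ is fixed:*

1. *$h\ge c\,\varepsilon^{2s/(s+1)}$;*
2. *$h\le\varepsilon^{2+c}$;*
3. *$|k\vartheta-2\pi m|\ge ck^{-2}$ for all $k,m\ge1$.*

Condition 3 excludes a set of ratios $\vartheta$ of measure at most $\pi^2c/3$ in each interval of length $2\pi$.

Symmetric nodes make (6) symmetric in time. So part (a), with three and four symmetric nodes, gives symmetric methods of uniform orders three and four with no resonance condition.

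## 3. Proof

### Step 1. Uniform smoothness

**Lemma 3.** *Under (H$_r$) and for small $\varepsilon$, the solution $X$ exists on $[0,T]$. For $j\le r$ and every $\ell$, both $\partial_t^j\partial_\tau^\ell X$ and $\partial_t^j\partial_\tau^\ell g$ are bounded in $E_{r-j}$, uniformly in $t,\tau,\varepsilon$.*

*Proof.* **Existence.** By local existence, $w$ extends boundedly to a fixed interval to the left of $0$. Let $-2\pi\le\alpha\le0$. Duhamel's formula, (5), and the bound on $Dy$ give, in $E_r$,
$$w(\mu\alpha)=e^{\alpha J}y+O(\mu)=w_\alpha(0)+O(\mu).$$
Equation (2) is autonomous and its linear flow is isometric. For small $\varepsilon$, Gronwall's lemma and continuation therefore give $w_\alpha(t)=w(t+\mu\alpha)+O(\mu)$ on $[0,T]$.

So $X$ exists and is bounded in $E_r$. It is smooth in $\tau$ by smooth dependence on $\alpha$, and (3) then supplies its time derivatives in $E_{r-j}$.

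**Derivatives at $t=0$.** Let $X_j=\partial_t^jX(0,\cdot)$ and $Y_j=(\mathcal D^j\Phi)(0,\cdot,y)$. The chain rule gives $\partial_t^jg(0)=P_j(X_0,\dots,X_j)$. Since $G$ has cost $0$, the map
$$P_j:E_r\times\dots\times E_{r-j}\to E_{r-j}$$
is smooth, also in $\tau$, with derivatives uniformly bounded on bounded sets.

The derivation $\mathcal D$ obeys the same chain rule. Apply $\partial_t^j$ to (3) and $\mathcal D^j$ to (4), and subtract:
$$
X_{j+1}-Y_{j+1}=-\mu^{-1}\partial_\tau(X_j-Y_j)+P_j(X_0,\dots,X_j)-P_j(Y_0,\dots,Y_j)-\mu^3\mathcal D^jQ .
$$
Counting costs shows that $Y_j$ is bounded in $E_{r-j}$ and $\mathcal D^jQ$ in $E_{r-j-1}$. Starting from $X_0-Y_0=\mu^4\varrho$, induction yields
$$X_j=Y_j+O(\mu^{4-j})\quad\text{in }E_{r-j},\qquad j\le r, \tag{7}$$
together with all $\tau$-derivatives.

**Propagation.** Induct on $j+\ell\ge1$. The function $V=\partial_t^j\partial_\tau^\ell X$ satisfies
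$$(\partial_t+\mu^{-1}\partial_\tau)V=\partial_t^j\partial_\tau^\ell g=\partial_yG(t,\tau,X)V+O(1)\quad\text{in }E_{r-j},$$
because the remaining terms contain only lower derivatives of $X$. Its initial value is bounded by (7). Gronwall's lemma along the characteristics bounds $V$, and hence also $\partial_t^j\partial_\tau^\ell g$. ∎

### Step 2. Stability and part (a)

The shifts $S(t)$ are isometries of $\mathcal H$, and $\mathcal I$ is bounded in the supremum norm on each step. The map $G^\sharp$ is Lipschitz on balls of $\mathcal H$, uniformly in all parameters.

Compose $G^\sharp$ with the radial retraction onto a fixed ball of radius at least $1+\sup\|X\|$. It becomes globally Lipschitz, so for small $h$ each step of (6) is uniquely solvable by contraction.

Put $e=X-Z$ and $\zeta=\mathcal K(g-\mathcal Ig)$. Subtracting (6) from $X=S(\cdot)X(0)+\mathcal Kg$ gives
$$e-\zeta=S(\cdot)e(0)+\mathcal K\mathcal I\bigl(g-G^\sharp(Z)\bigr).$$
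With $e_n^*=\sup_{[0,t_n]}\|e\|$, it follows that
$$\sup_{[0,t_n]}\|e-\zeta\|\le C\delta+Ch\sum_{j=1}^ne_j^*. \tag{8}$$
For small $h$, the discrete Gronwall lemma gives
$$e_n^*\le C\Bigl(\delta+\sup_{[0,t_n]}\|\zeta\|\Bigr). \tag{9}$$

By Lemma 3, $\|g-\mathcal Ig\|\le Ch^s$. Thus $e_n^*\le C(h^s+\delta)<1$, and the retraction is never active. Since $\mathcal E_n\le Ce_n^*$, part (a) follows.

### Step 3. The extra order

The node polynomials $\prod_j(\theta-c_j)$ of S2O3 and S3O4 are
$$\beta_2(\theta)=\theta^2-\theta+\tfrac16,\qquad \beta_3(\theta)=\theta(\theta-\tfrac12)(\theta-1).$$
These are Bernoulli polynomials, with the classical absolutely convergent expansions
$$\frac{\beta_s(\theta)}{s!}=-\sum_{m\ne0}\frac{e^{2\pi im\theta}}{(2\pi im)^s},\qquad 0\le\theta\le1 .$$
Taylor's formula and Lemma 3 give, at $t=t_n+\theta h$,
$$(g-\mathcal Ig)(t)=h^s\,\frac{\beta_s(\theta)}{s!}\,\partial_t^sg(t)+O(h^{s+1})\quad\text{in }\mathcal H.$$
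Write $\partial_t^sg=\sum_k\gamma_k(t)e^{ik\tau}$ and apply $\mathcal K$:
$$
\zeta(t)=-\sum_{k\in\mathbb Z}\sum_{m\ne0}\Bigl(\frac h{2\pi im}\Bigr)^se^{ik(\tau-t/\mu)}\int_0^te^{i(k\vartheta+2\pi m)t'/h}\gamma_k(t')\,dt'+O(h^{s+1}). \tag{10}
$$
By Lemma 3, $\gamma_k$ and $\gamma_k'$ are $O((1+|k|)^{-p-1})$ in $E_0$. Estimating directly, or integrating by parts once, bounds the integral by
$$\frac{C_p\,h\,(1+|k|)^{-p-1}}{h+|k\vartheta+2\pi m|}.$$
The $\mathcal H$-norm costs one factor $1+|k|$. The terms with $km\ge0$ have denominator at least $2\pi$ and sum to $O(h^{s+1})$. The others sum to $O(h^{s+1}\mathcal R_p)$. Now (9) proves part (b). ∎

### Proof of Corollary 2

The terms of $\mathcal R_p$ with $|k\vartheta-2\pi m|\ge\pi$ have bounded sum. For each $k$ at most one $m$ remains, and it satisfies $\pi m<k\vartheta<3\pi m$. In particular $m>\vartheta/3\pi$ and $k>\pi/\vartheta$. Therefore
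$$\mathcal R_p\le C_p\bigl(1+h^{-1}\min(1,\vartheta^{-s},\vartheta^{p-1})\bigr).$$
This gives the general bound and case 1. In case 2 we have $\vartheta\le h^{c/(2+c)}$, so we take $p\ge2+2/c$. In case 3 the definition gives $\mathcal R_4\le C/c$. ∎

## 4. Why the printed theorem must be changed

### 4.1 Resonant steps

Step IV of [1, §4] bounds the accumulated local errors by citing [10, Lemma 4.8]. That paper assumes an analytic semigroup. Here the semigroup is the shift $S$, and on a mode fixed by $S(h)$ the local errors add up.

Take $\lambda=2$ and $f(u)=|u|^2u$. Let $\mathbf n_\pm=(1,\pm i)$, so that $J\mathbf n_\pm=\pm i\mathbf n_\pm$. On functions independent of $x$ we have $B=1$ and $D=0$, and
$$G\bigl(t,\tau,a\mathbf n_++be^{2i\tau}\mathbf n_-\bigr)=if(a+b)\,(\mathbf n_+-e^{2i\tau}\mathbf n_-),\qquad a,b\in\mathbb C. \tag{11}$$

**Proposition 4.** *Let $(\psi_1,\psi_2)=(1,i)+O(\varepsilon^2)$, with an $x$-independent datum (5) in which $y$ and $\varrho$ are bounded as in (H$_4$). Let $h=\pi l\varepsilon^2$ for a positive integer $l$, and let $h$ and $\delta$ be small. For S2O3 and S3O4, both $|u^n-u(t_n)|$ and $\varepsilon^2|v^n-u_t(t_n)|$ equal*
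$$t_n(\varepsilon^2/2)^s+O\bigl(t_n^2\varepsilon^{2s}+h^{s+1}+\delta\bigr).$$

*Proof.* The quantity $|w|^2+\mu|u|^4$ is conserved, so (H$_4$) holds. We have $y=\mathbf n_++O(\mu)$. At $\mu=0$ we have $\Phi=y$ and $F=\Pi G$, and by (11) the trajectory of $\Pi G$ through $\mathbf n_+$ is $e^{it}\mathbf n_+$. Hence (7) gives $X_j=i^j\mathbf n_++O(\mu)$ for $j\le3$. By the chain rule and Lemma 3,
$$\partial_t^sg(t)=i^{s+1}(\mathbf n_+-e^{2i\tau}\mathbf n_-)+O(t+\mu),$$
together with all $\tau$-derivatives.

In (10), each $k\vartheta+2\pi m$ is now a multiple of $\pi$. The terms where it is nonzero sum to $O(h^{s+1})$. Where it vanishes, $k\ne0$ and $h/(2\pi im)=i\mu/k$. It does vanish for $(k,m)=(2,-l)$. Since $\mu\le h$,
$$\zeta(t)=it(-\mu/2)^se^{2i(\tau-t/\mu)}\mathbf n_-+O(t^2\mu^s+h^{s+1}).$$
By (9) and then (8),
$$e(t_n)=\zeta(t_n)+O(t_n^2\mu^s+h^{s+1}+\delta).$$
Set $\tau=t_n/\mu$ and apply $R$. Both components of $R\mathbf n_-=e^{-i\tau}\mathbf n_-$ have modulus one. ∎

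Take $l=1$ and $t_n$ near a small fixed time. The error is then at least $ch^s-C\delta$ for small $h$. For the fixed data $(\psi_1,\psi_2)=(1,i)$, refining the $\tau$-grid makes $\delta$ arbitrarily small. This contradicts uniform order $s+1$. Varying $l$ shows that the exponent $2s/(s+1)$ in Corollary 2 is optimal.

One can also have $\delta=0$ exactly. Take $y\in\mathbb C\mathbf n_+$ and $\varrho=0$, and define the data by $w(0)=X(0,0)$. By (11) and the corrector recursion, $X(0)$ lies in the plane
$$\mathcal V=\mathbb C\mathbf n_+\oplus\mathbb Ce^{2i\tau}\mathbf n_- .$$
Both (3) and (6) preserve $\mathcal V$, and interpolation is exact on $\mathcal V$ for $N_\tau\ge6$.

### 4.2 The count of derivatives

Assumption 2.1 of [1] charges one space derivative for each time derivative of $G$, whereas we charge two. At $t=\tau=0$ and a constant $y=(u_*,0)$, direct differentiation gives
$$\partial_t\partial_yG\,(V_1,V_2)=\lambda f'(u_*)B^{-1}D\,(V_1,-V_2).$$
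As $\varepsilon\to0$, $B^{-1}D\to-\Delta/2$ on each Fourier mode. So if that assumption is read uniformly in $\varepsilon$, it forces $\lambda f$ to be constant. In that case $G$ depends only on $\tau$, the time integration is exact, and the theorem is trivial. Under any reading that admits the cubic nonlinearity, Proposition 4 refutes the theorem.

The printed norms fail independently of resonance. They measure the error of $u$ in $H^{\nu+3-2s}$, for data bounded in $H^{\nu+1}\times H^\nu$. Keep the cubic nonlinearity and take
$$d=1,\quad \sigma=\nu+1,\quad \psi_1=1+\xi^{-\nu-1}e^{i\xi x},\quad\psi_2=i\psi_1,\quad h=\xi^{-2},$$
where $\xi$ is a large integer. Below, $O(\cdot)$ is uniform in $\xi$. The symbol $o(1)$ refers to fixed $\xi$, with $\varepsilon\to0$ and both grids refined.

On the first step, $X$ and $Z$ both equal $\psi_1\mathbf n_++O(h)+o(1)$ in $\mathcal H$. Hence
$$e(h)=\bigl[\mathcal K(1-\mathcal I)G(\cdot,\cdot,\psi_1\mathbf n_+)\bigr](h)+O(h^2)+o(1).$$
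The nonzero $\tau$-modes of this integral are $o(1)$ by the Riemann–Lebesgue lemma. The zero mode of $G$ tends to $ie^{it\Delta/2}f(e^{-it\Delta/2}\psi_1)\mathbf n_+$, whose $e^{-i\xi x}$ coefficient is $i\xi^{-\nu-1}e^{-it/h}\mathbf n_+$.

Neither the two-point Gauss rule nor Simpson's rule integrates $\cos\theta$ exactly on $[0,1]$, because its fourth derivative is positive there. So this Fourier coefficient of $u^1-u(h)$ has modulus at least $ch\xi^{-\nu-1}$. Therefore
$$\|u^1-u(h)\|_{H^{\nu+3-2s}}\ge ch\,\xi^{2-2s}=ch^s .$$

## 5. The energy theorem

Let $H^n$ be the energy of $(u^n,v^n)$, and let $\delta_0<1$ be the norm of $Z^0$. Theorem 3.3 of [1] assumes $f(0)=f'(0)=0$, $c_0\sqrt\varepsilon\le h\le\delta_0$, and
$$|\sin(j\vartheta/2)|\ge c_1\sqrt h\quad\text{for }|j|\le N_\tau/2.$$
For arbitrary fixed $N$ it asserts
$$\varepsilon^2|H^n-H^0|\le C(\varepsilon^3\delta_0^4+\delta_0^2\delta_{\mathcal F})\qquad\text{for }nh\le\varepsilon\delta_0^{3-N}h^{-2}. \tag{12}$$
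The hypothesis cannot hold at $j=0$, so the printed statement is vacuous.

**Proposition 5.** *If $j=0$ is omitted from the hypothesis, then (12) fails for S2O3 at $n=1$.*

*Proof.* Use the cubic example with $y=A\mathbf n_+$, $\varrho=0$ and fixed $N_\tau\ge6$. Let $A>0$ and $h$ be small, with $\mu\le h$. There is no spectral error, and $Z=a\mathbf n_++be^{2i\tau}\mathbf n_-$. By (11), the first step is
$$a'=i\phi,\qquad b'+2ib/\mu=-i\phi,\qquad a(0)=A,\quad b(0)=-\tfrac\mu2A^3+O(\mu^2).$$
Here $\phi$ is affine, with values $f_j=f(a_j+b_j)$ at the two nodes; subscripts denote nodal values. With $q=\phi(0)-A^3$, integration by parts gives
$$b(t)=-\tfrac\mu2\phi(t)+\tfrac\mu2qe^{-2it/\mu}+O(\mu^2/h)=O(\mu).$$

Gauss quadrature is exact for the cubic polynomial $(|a|^2)'$, and $\overline{(a_j+b_j)}f_j$ is real. Thus
$$|a(h)|^2-A^2=h\sum_j\operatorname{Im}(\bar b_jf_j)=\frac{\mu h}2\operatorname{Im}\Bigl(\bar q\sum_je^{2ic_j\vartheta}f_j\Bigr)+O(\mu^2).$$

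Up to $O(\mu)$, the $a_j$ are the ordinary Gauss stages for $a'=if(a)$, whose solution is $Ae^{iA^2t}$. Put $z=hA^2$. Since the stage order is two and the product of the nodes is $\frac16$,
$$f_j=A^3\bigl(e^{ic_jz}+O(z^3)\bigr)+O(\mu),\qquad q=A^3\bigl(z^2/12+O(z^3)\bigr)+O(\mu).$$

On $\mathcal V$ the energy is given by $(2\pi)^{-d}\varepsilon^2H=2|a|^2+2|b|^2+\mu|a+b|^4$. The last two terms change by $O(\mu^2)$ during the step. Therefore
$$(2\pi)^{-d}\varepsilon^2(H^1-H^0)=\tfrac16\mu h^3A^{10}\bigl(\sin\vartheta\cos(\vartheta/\sqrt3)+O(z)\bigr)+O(\mu^2).$$

Let $\vartheta=1+2\pi l\to\infty$ through integers $l$ with $|\cos(\vartheta/\sqrt3)|\ge\frac12$. There are infinitely many, since $\sqrt3$ is irrational. Choose
$$h=\vartheta^{-1/19},\qquad\varepsilon=h^{10},\qquad N=12,$$
and let $A$ be a fixed multiple of $h$ with $\delta_0\ge h$. Then $|\sin(j\vartheta/2)|=|\sin(j/2)|>0$ for $j\ne0$. For large $l$, all the hypotheses hold and $n=1$ is admissible. The left side of (12) is at least $ch^{33}$, while the right side is $O(h^{34})$. ∎

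Theorem 3.3 is stated for both methods, so this refutes its nonvacuous form. I do not decide whether its S3O4 half holds.
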